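\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Interview Hoarding Harms\\ Almost Every Matched Doctor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Manjunath and Morrill showed that if doctors can accept more interviews while hospitals' interview capacities stay fixed, no previously matched doctor gains. We show that in large markets almost every such doctor strictly loses, even if hospitals also expand, provided they expand less than proportionally. Utilities consist of a common component, a fit component, and a light-tailed shock. The result holds for all stable interview matchings and for any way of forming the final match from the interviews. We give a tight bound on the number of doctors who avoid a loss of any given size, which also limits what doctors can recover by learning from interviews. The conditions on capacities and on tails are both necessary. For arbitrary finite markets, we extend the original theorem to hospitals with several positions and, when all doctors expand, to all stable interview matchings.
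\end{abstract}

\section{Introduction}

In the National Resident Matching Program (NRMP), a doctor and a hospital ordinarily rank each other only if they have met for an interview. The allocation of interviews thus determines which matches the clearinghouse can make. When interviews moved online in 2020, doctors could suddenly attend many more of them.

\citet{MM} study this change in a model where a stable many-to-many interview matching is followed by Deferred Acceptance (DA). Their main theorem says that if doctors' interview capacities rise and hospitals' capacities are unchanged, a doctor can gain only if she was unmatched, was part of a blocking pair, and regretted declining an invitation. Sought-after doctors take up interviews that they do not need, which those authors call \emph{interview hoarding}.

The theorem does not say that anyone is harmed. For preferences that are not common, their evidence of harm comes from simulations, in which lifting an interview cap hurts about 334 of 470 doctors. The theorem also requires that no hospital add an interview and that interviews reveal nothing. We ask how many doctors lose, how much they lose, and whether the loss survives without these requirements.

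Our main result (Theorem~\ref{thm:large}) answers these questions for large random markets. Suppose each hospital's capacity changes from $l$ to $l'$ and each doctor's from $k$ to $k'$. If $k'/l'>k/l$, then \emph{almost every previously matched doctor is strictly worse off}. If hospital quality is uniform on $[0,1]$ and independent of fit, then all but
\begin{equation}\label{eq:intro}
  \frac{c\,|H|}{k'/l'-k/l}+o(|D|)
\end{equation}
of these doctors lose at least $c$ in utility or become unmatched. Here $D$ is the set of doctors and $H$ the set of hospitals. The theorem allows heterogeneous capacities, any quality densities, any continuous fit component, and any light-tailed shocks, such as bounded or Gaussian ones. It also applies, up to an arbitrarily small error, to the logistic model that Manjunath and Morrill simulate, once the shocks are small enough relative to the other components.

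The loss occurs before the match is run. Outside the exceptional set, \emph{every} interview a doctor has after the change is worse by at least $c$ than \emph{every} interview she had before. It therefore does not matter what hospitals learn, how agents report to the clearinghouse, or which algorithm it uses. Learning by doctors matters only if it is large enough to bridge this gap.

The result is sharp in three respects. It fails if $k'/l'\le k/l$, and common preferences attain the bound \eqref{eq:intro} (Proposition~\ref{prop:common}). Moreover, among i.i.d.\ shocks, the light-tailed ones are exactly those for which the conclusion holds at every weight on the common component (Theorem~\ref{thm:tails}).

We begin with a result for finite markets (Theorem~\ref{thm:finite}). It contains the theorem of Manjunath and Morrill, and its proof introduces the counting argument behind Theorem~\ref{thm:large}.

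Like them, we assume that invitations are made and accepted non-strategically. Our large-market results are asymptotic, and the proof gives no useful estimate of how large the market must be.

\subsection{Related Literature}

The two-phase model is due to \citet{EGWY}. \citet{MM} prove their theorem for hospitals with one position, with the two interview matchings both hospital-optimal or both doctor-optimal. \citet{Kadam} finds, in a stylized model with strategic agents, that relaxing applicants' constraints hurts lower-ranked applicants. More recent work concentrates on how interviews should be selected or scheduled \citep{AASY,CJ,BGR}.

The closest large-market analysis is that of \citet{AA}. With bounded shocks and no fit component, they show that a stable interview matching with $k$ interviews per doctor and per position is nearly assortative and leads to a high match rate. They build on \citet{Lee}, from whom we take the idea that any two large sets of agents contain pairs with favorable shocks for each other. With a general fit component the interview matching need not be assortative. We compare two capacity profiles without determining the interview matching under either.

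\citet{AKL} show how strongly competition affects the long side of a market with uniformly random preferences. \citet{PG} show that the tails of preference noise govern which students are matched in a continuum model of college admissions. Tails play a related role in our Theorem~\ref{thm:tails}.

Describing stable matchings by thresholds is standard \citep{Adachi,AL}. Lemma~\ref{lem:compare} adapts the decomposition and comparative statics arguments of \citet{GSo}. For the side-optimal matchings, results of this kind are well known; see also \citet{CY}.

\subsection{Motivating Example}

There are six doctors and twelve hospitals, each with one position. Everyone is acceptable, and everyone prefers partners with lower indices. Initially each hospital can hold one interview and each doctor can attend two, so $d_j$ interviews with $h_{2j-1}$ and $h_{2j}$.

Now double the hospitals' capacities and triple the doctors'. Then $d_1$ and $d_2$ interview with $h_1,\dots,h_6$, while $d_3$ and $d_4$ interview with $h_7,\dots,h_{12}$. The final matchings are:
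\[
\begin{array}{c|cccccc}
 & d_1&d_2&d_3&d_4&d_5&d_6\\ \hline
(l,k)=(1,2)& h_1&h_3&h_5&h_7&h_9&h_{11}\\
(l',k')=(2,6)& h_1&h_2&h_7&h_8&\varnothing&\varnothing
\end{array}
\]
Doctor $d_2$ was matched and gains. So the conclusion of Manjunath and Morrill can fail once hospitals expand, even if doctors expand by more. The exceptions, however, are confined to the top. In a larger market of this kind, $d_j$ falls from about rank $2j$ to about rank $3j$, or out of the market, and every matched doctor other than $d_1$ and $d_2$ loses. We will see that adding fit and light-tailed shocks to these preferences does not protect the doctors.

\section{The Model}\label{sec:model}

There are finite sets $D$ of \textbf{doctors} and $H$ of \textbf{hospitals}. Each agent $i$ strictly ranks the other side and finds an initial segment $O_i$ of this ranking \textbf{acceptable}. A \textbf{capacity profile} $(\iota,\kappa)$ gives a positive integer $\iota_h$ for each hospital and $\kappa_d$ for each doctor. It is \textbf{homogeneous}, written $(l,k)$, if all $\iota_h$ equal $l$ and all $\kappa_d$ equal $k$.

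A \textbf{matching} $\nu$ is a set of mutually acceptable doctor-hospital pairs that respects the capacities. We write $\nu(i)$ for the set of $i$'s partners, and call $i$ \textbf{full} if $|\nu(i)|$ equals $i$'s capacity. A mutually acceptable pair outside $\nu$ \textbf{blocks} $\nu$ if each member either is not full or prefers the other to some current partner. A matching with no blocking pair is \textbf{stable}.

The \textbf{demand set} $A_i$ of agent $i$ at $\nu$ is $O_i$ if $i$ is not full. Otherwise it consists of the agents that $i$ ranks at least as high as the worst member of $\nu(i)$. Directly from the definitions, a matching $\nu$ is stable if and only if, for all $d$ and $h$,
\begin{equation}\label{eq:demand}
(d,h)\in\nu \iff h\in A_d\text{ and }d\in A_h.
\end{equation}

Hospital-proposing DA yields the \textbf{hospital-optimal} stable matching \citep{GS,Roth}. We use one standard property of it: if a hospital is full both there and in another stable matching, its worst partner in the hospital-optimal matching is at least as good as its worst partner in the other. The \textbf{doctor-optimal} stable matching has the symmetric property.

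Hospital $h$ has $q_h\geq1$ positions. The market runs in two phases.
\begin{description}
\item[Phase 1.] An \textbf{interview matching} $\nu$ forms. It is stable at $(\iota,\kappa)$.
\item[Phase 2.] A \textbf{final matching} $\mu\subseteq\nu$ forms, with capacity $q_h$ for hospital $h$ and capacity one for each doctor.
\end{description}
We call $\mu$ \textbf{stable given $\nu$} if it is stable when only the pairs in $\nu$ are mutually acceptable. In the main model of \citet{MM}, $q_h=1$, $\nu$ is hospital-optimal, and $\mu$ is the doctor-optimal stable matching given $\nu$.

Throughout, unprimed symbols refer to the market before a change in capacities, and primed symbols to the market after it.

\section{Welfare Impact in Finite Markets}

Our first result places no restriction on preferences.

\begin{theorem}\label{thm:finite}
Suppose $\kappa'_d\ge\kappa_d$ for each $d$ and $\iota'_h\le\iota_h$ for each $h$. Let $\nu$ and $\nu'$ be interview matchings at $(\iota,\kappa)$ and $(\iota',\kappa')$, and assume at least one of the following:
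\begin{enumerate}
\item[(a)] $\nu'$ is hospital-optimal;
\item[(b)] $\nu$ is doctor-optimal;
\item[(c)] $\kappa'_d>\kappa_d$ for all doctors but at most one.
\end{enumerate}
Let $\mu$ be the doctor-optimal stable matching given $\nu$, and let $\mu'$ be any stable matching given $\nu'$. Then:
\begin{enumerate}
\item[(i)] If $d$ prefers her hospital $h$ under $\mu'$ to her outcome under $\mu$, then she is unmatched under $\mu$, the pair $(d,h)$ blocks $\mu$ at the unrestricted preferences, and $\nu(d)$ consists of $\kappa_d$ hospitals that she prefers to $h$.
\item[(ii)] Each hospital $h$ prefers every doctor in $\mu'(h)$ to every doctor in $\mu(h)\setminus\mu'(h)$.
\item[(iii)] If all $q_h=1$ and $(\iota,\kappa)=(l,k)$, the fraction of doctors who gain is at most $(l-1)/(k+l-1)$. This bound is attained for all $l$ and $k$.
\end{enumerate}
\end{theorem}

The proof applies the following lemma once to each phase.

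\begin{lemma}\label{lem:compare}
Consider two markets with the same agents and rankings, such that $O_d\subseteq O'_d$ and $\kappa_d\le\kappa'_d$ for each $d$, and $O'_h\subseteq O_h$ and $\iota'_h\le\iota_h$ for each $h$. Let $\nu$ and $\nu'$ be stable in the respective markets, and assume (a), (b), or (c). Then $A_d\subseteq A'_d$ for each $d$ and $A'_h\subseteq A_h$ for each $h$. That is, doctors become less selective and hospitals more selective.
\end{lemma}

\begin{proof}
Let $S=\{d:A'_d\subsetneq A_d\}$ and $T=\{h:A_h\subsetneq A'_h\}$. Demand sets are initial segments, so it suffices to show that $S$ and $T$ are empty. Each $d\in S$ is full at $\nu'$, since otherwise $A'_d=O'_d\supseteq A_d$. Likewise each $h\in T$ is full at $\nu$.

If $(d,h)\in\nu'\setminus\nu$ and $d\in S$, then $h\in A'_d\subseteq A_d$. By \eqref{eq:demand}, $d\in A'_h\setminus A_h$, so $h\in T$. Symmetrically, if $(d,h)\in\nu\setminus\nu'$ and $h\in T$, then $d\in S$. Hence
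\begin{align*}
0\le\sum_{d\in S}(\kappa'_d-\kappa_d)
&\le\sum_{d\in S}\bigl(|\nu'(d)|-|\nu(d)|\bigr)\\
&\le\sum_{h\in T}\bigl(|\nu'(h)|-|\nu(h)|\bigr)
\le\sum_{h\in T}(\iota'_h-\iota_h)\le0.
\end{align*}
Equality holds throughout. So each agent in $S\cup T$ has the same capacity in both markets and is full in both. Moreover, $\nu$ and $\nu'$ agree on every pair with exactly one member in $S\cup T$.

An agent in $S\cup T$ has different demand sets at $\nu$ and $\nu'$, and so gains a partner and loses another. Thus $S$ and $T$ are either both empty or both have at least two members. This settles case (c).

For case (a), let $\nu^*$ agree with $\nu$ on $S\times T$ and with $\nu'$ elsewhere. Agents in $S\cup T$ have their partners from $\nu$, and all others have their partners from $\nu'$. For $(d,h)\in\nu\cap(S\times T)$ we have $h\in O_d\subseteq O'_d$ and $d\in A_h\subseteq A'_h\subseteq O'_h$. So $\nu^*$ is a matching in the second market, with demand sets $A_i$ for $i\in S\cup T$ and $A'_i$ for the others.

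Suppose $d$ and $h$ are in each other's demand sets at $\nu^*$. If both or neither are in $S\cup T$, then $(d,h)\in\nu^*$ by \eqref{eq:demand}. If $d\in S$ and $h\notin T$, then $A'_h\subseteq A_h$ gives $(d,h)\in\nu$. If $d\notin S$ and $h\in T$, then $A_h\subseteq A'_h$ gives $(d,h)\in\nu'$. In these last two cases all three matchings agree on $(d,h)$. So $\nu^*$ is stable in the second market. Any $h\in T$ has a strictly better worst partner at $\nu^*$ than at the hospital-optimal $\nu'$, which is impossible. Hence $T$ is empty, and so is $S$.

Case (b) is case (a) after exchanging the two sides and the two markets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Lemma~\ref{lem:compare}, $A_d\subseteq A'_d$ and $A'_h\subseteq A_h$. By \eqref{eq:demand}, stability given $\nu$ is the same as stability, at the Phase 2 capacities, in the market whose acceptable sets are the $A_i$. The same holds for $\nu'$. So case (b) of the lemma applies to $\mu$ and $\mu'$. Their demand sets in these markets, $B_i$ and $B'_i$, satisfy $B_d\subseteq B'_d$ and $B'_h\subseteq B_h$.

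(i) We have $d\in B'_h\subseteq B_h$ and $(d,h)\notin\mu$, so $h\notin B_d$. If $d$ were matched under $\mu$, then $B_d$ would contain every hospital she prefers to her match. So she is unmatched and $B_d=A_d$. Since $h$ is acceptable to her but is not in $A_d$, she is full at $\nu$ and prefers all of $\nu(d)$ to $h$. Since $d\in B_h$, the pair blocks $\mu$.

(ii) If $d\in\mu(h)\setminus\mu'(h)$, then $h\in B_d\subseteq B'_d$. So $d$ lies outside $B'_h$, which is an initial segment containing $\mu'(h)$.

(iii) Suppose $W$ doctors gain. Each was unmatched and had $k$ interviews, all at hospitals matched by $\mu$. There are at most $|D|-W$ such hospitals, and each interviewed at most $l-1$ unmatched doctors. So $kW\le(l-1)(|D|-W)$, which is the bound.

For equality, take doctors $d_1,\dots,d_k$ and hospitals $h_1,\dots,h_k$, where $d_j$ accepts only $h_j$ and $h_j$ ranks $d_j$ first. Add $l-1$ doctors who are acceptable to these hospitals. Each added doctor ranks $h_1,\dots,h_k$ first, followed by one further acceptable hospital that accepts only her. The added doctors are unmatched at $(l,k)$ and matched at $(l,k+1)$.
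\end{proof}

\section{Welfare Impact in Large Markets}

Let $n=|D|\to\infty$ with $|H|/n\to r\in(0,\infty)$. An event holds \textbf{with high probability} if its probability tends to one. A random quantity is $o(n)$ if its ratio to $n$ tends to zero in probability.

Each agent $i$ has a \textbf{quality} $x_i\in\mathbb R$, a \textbf{fit type} $z_i$ in a compact metric space $Z$, and capacities before and after the change in $\{1,\dots,K\}$. These data are drawn independently across agents, from one fixed distribution for each side. We assume only that $x_i$ has a density $\phi_i$ conditional on $i$'s fit type and capacities. Everyone is acceptable, and utilities are
\[
u_d(h)=x_h+f(z_d,z_h)+\varepsilon_{dh},\qquad
u_h(d)=x_d+g(z_d,z_h)+\varepsilon_{hd},
\]
where $f$ and $g$ are continuous. The \textbf{shocks} $(\varepsilon_{dh},\varepsilon_{hd})$ are drawn from a fixed distribution on $\mathbb R^2$, independently across pairs and of everything else. Preferences are strict with probability one.

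Let $p(a,b)=\Pr(\varepsilon_{dh}\ge a,\ \varepsilon_{hd}\ge b)$. The shocks are \textbf{$(\delta,M)$-steep} if there is $p_0>0$ such that
\[
p(a-\delta,b-\delta)\ge M\,p(a,b)\quad\text{whenever }p(a,b)\le p_0.
\]
They are \textbf{light-tailed} if they are $(\delta,M)$-steep for all $\delta,M>0$. We use the same terms for a single shock, with $\Pr(\varepsilon\ge a)$ in place of $p$.

Two independent $(\delta,M)$-steep shocks form a $(\delta,M)$-steep pair, because a small product has a small factor. So independent Gaussian shocks are light-tailed. Bounded shocks are light-tailed whatever their dependence: by compactness of the support, $p(a-\delta,b-\delta)$ is bounded away from zero on the set where $p(a,b)>0$.

Given an interview matching $\nu$, the \textbf{threshold} $t_i$ is the utility of $i$'s worst interview if $i$ is full, and $-\infty$ otherwise. Condition \eqref{eq:demand} becomes
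\begin{equation}\label{eq:threshold}
(d,h)\in\nu\iff u_d(h)\ge t_d\text{ and }u_h(d)\ge t_h.
\end{equation}
The set of doctors who \textbf{escape a loss of $c$} is
\[
E_c=\{d: u_d(h)>t_d-c\text{ for some }h\in\nu'(d)\}.
\]
A doctor outside $E_c$ either has no interviews after the change, or was full before it and finds each of her interviews under $\nu'$ worse by at least $c$ than each of her interviews under $\nu$. Finally, let
\[
\Omega(c)=\mathbb E\Bigl[\iota'_h\int\bigl(\phi_h(x)-\phi_h(x+c)\bigr)^+dx\Bigr].
\]
We have $\Omega(0)=0$, and $\Omega$ is continuous by continuity of translation in $L^1$ and dominated convergence. If $\phi_h$ is uniform on $[0,1]$, then $\Omega(c)|H|$ is the expected number of interview slots, after the change, at hospitals with quality above $1-c$.

\begin{theorem}\label{thm:large}
Suppose there is $\lambda>0$ such that $\iota'_h\le\lambda\iota_h$ and $\kappa'_d\ge\lambda\kappa_d$ with probability one. Let $c,\zeta>0$. If the shocks are light-tailed, then with high probability all interview matchings $\nu$ at $(\iota,\kappa)$ and $\nu'$ at $(\iota',\kappa')$ satisfy
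\[
\sum_{d\in E_c}(\kappa'_d-\lambda\kappa_d)\le\Omega(c)\,|H|+\zeta n.
\]
More generally, there are $\delta,M>0$, not depending on the distribution of the shocks, such that this holds whenever the shocks are $(\delta,M)$-steep.
\end{theorem}

The following corollaries hold simultaneously for all interview matchings and all final matchings $\mu\subseteq\nu$ and $\mu'\subseteq\nu'$, stable or not.

\begin{corollary}\label{cor:strict}
Suppose the shocks are light-tailed and, for some $\lambda$, $\kappa'_d/\kappa_d>\lambda\ge\iota'_h/\iota_h$ with probability one. Then all but $o(n)$ of the doctors matched by $\mu$ are strictly worse off under $\mu'$.
\end{corollary}

\begin{proof}
A matched doctor who is not strictly worse off is in $E_c$ for every $c>0$. The weights $\kappa'_d-\lambda\kappa_d$ take finitely many values, all positive, and $\Omega(c)\to0$ as $c\to0$.
\end{proof}

\begin{corollary}\label{cor:learn}
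Suppose the shocks are light-tailed, the capacity profiles are homogeneous with $k'/l'>k/l$, and hospital quality is uniform on $[0,1]$ and independent of fit type. Then $|E_c|$ is at most \eqref{eq:intro}.

Suppose further that, after Phase 1, hospitals revise their preferences arbitrarily, and each doctor revises her utilities by amounts lying in an interval of length less than $c$, with all hospitals remaining acceptable. Then \eqref{eq:intro} also bounds the number of doctors matched by $\mu$ who are not strictly worse off under $\mu'$ at their revised utilities.
\end{corollary}

\begin{proof}
Take $\lambda=l'/l$ and note that $\Omega(c)\le l'c$. The revisions cannot close a gap of $c$.
\end{proof}

\begin{corollary}\label{cor:logit}
Consider the model simulated by \citet{MM}, in which $u_i(j)=\beta x_j-\gamma(z_i-z_j)^2+\varepsilon_{ij}$, with qualities and fit types uniform on $[0,1]$ and standard logistic shocks, all independent. Fix $\gamma/\beta$, homogeneous profiles with $k'/l'>k/l$, and $\zeta>0$. For every sufficiently large $\beta$, with high probability all but $\zeta n$ of the doctors matched by $\mu$ are strictly worse off under $\mu'$.
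\end{corollary}

\begin{proof}
Divide utilities by $\beta$. As $a\to\infty$, the ratio $\Pr(\varepsilon/\beta\ge a-\delta)/\Pr(\varepsilon/\beta\ge a)$ tends to $e^{\beta\delta}$. So the shocks are $(\delta,M)$-steep once $e^{\beta\delta}>M$. Apply the last statement of Theorem~\ref{thm:large} with $\lambda=l'/l$, a small $c$, and a small error term.
\end{proof}

The corollaries persist if doctors' capacities are then raised further, or removed altogether. Indeed, take $\nu'$ to be doctor-optimal. By Lemma~\ref{lem:compare}(b) and \eqref{eq:demand}, a further increase gives new interviews only to doctors who are full at $\nu'$, and these are worse than all their interviews under $\nu'$. So $E_c$ can only shrink.

The idea behind Theorem~\ref{thm:large} is as follows. Lowering every hospital's quality by $c$ costs each doctor exactly $c$ and changes no ranking. We compare the new market with the old one shifted in this way, using the count from Lemma~\ref{lem:compare}. The hospitals that have no counterpart after the shift produce the term $\Omega(c)|H|$. Since shocks attach to individual pairs, the comparison must be made between classes of similar agents, and it is only approximate. As a result, the count does not return to the set of doctors it started from. We repeat it many times and average.

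The first lemma is the only place where the distribution of the shocks enters.

\begin{lemma}\label{lem:rich}
For each $\theta>0$ there is $M$, depending only on $\theta$, $K$, and $r$, with the following property. If the shocks are $(\delta,M)$-steep, then with high probability the statement below holds for all $a,b\in\mathbb R$.

If at least $\theta n$ pairs have $\varepsilon_{dh}\ge a$ and $\varepsilon_{hd}\ge b$, then for all $D_0\subseteq D$ and $H_0\subseteq H$ with at least $\theta n$ members each, more than $Kn$ pairs in $D_0\times H_0$ have $\varepsilon_{dh}\ge a-\delta$ and $\varepsilon_{hd}\ge b-\delta$.
\end{lemma}

\begin{proof}
Let $\bar r=r+1$, so that $|H|\le\bar rn$ for large $n$. Set
\[
\tau=\theta/(2\bar r),\qquad C=\theta^{-2}\max\{2K,\,8(1+\bar r)\},\qquad M=4C/\tau.
\]
By the quantile transform, we may generate the shocks from i.i.d.\ pairs $(U_{dh},V_{dh})$ with uniform marginals on $[0,1]$, so that $\varepsilon_{dh}\ge a$ exactly when $U_{dh}\le\Pr(\varepsilon_{dh}\ge a)$, and likewise for $\varepsilon_{hd}$ and $V_{dh}$. A \emph{box} is a set $[0,y_1]\times[0,y_2]$ in the unit square. It is a \emph{grid box} if $y_1$ and $y_2$ are multiples of $n^{-2}$. Rounding a box up or down to a grid box changes its probability by at most $2n^{-2}$.

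By the Chernoff bounds, a grid box of probability at most $\tau/n$ contains $\theta n$ or more pairs with probability at most $e^{-\theta n/6}$. For given $D_0$ and $H_0$, a grid box of probability at least $C/n$ contains $Kn$ or fewer pairs from $D_0\times H_0$ with probability at most $e^{-C\theta^2n/8}\le e^{-(1+\bar r)n}$. There are $(n^2+1)^2$ grid boxes and at most $2^{(1+\bar r)n}$ choices of $(D_0,H_0)$. So with high probability none of these events occurs.

In that case, suppose $(a,b)$ satisfies the hypothesis. Rounding its box up shows that $p(a,b)\ge\tau/(2n)$ for large $n$. By steepness,
\[
p(a-\delta,b-\delta)\ge\min\{p_0,\,M\tau/(2n)\}=2C/n
\]
for large $n$. Rounding the box of $(a-\delta,b-\delta)$ down leaves a grid box of probability at least $C/n$, which gives the conclusion.
\end{proof}

We now fix the constants. Let $\alpha>0$ be small, and let $R=\lceil1/\alpha\rceil$. Constants implied by $O(\cdot)$ depend only on $K$ and $r$. Note that $\lambda\le K$, and that $w_d=\kappa'_d-\lambda\kappa_d$ lies in $[0,K]$. Choose $\delta>0$ so that, for $0\le y\le(6R+4)\delta$,
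\begin{equation}\label{eq:delta}
\Omega(c+y)\le\Omega(c)+\alpha
\quad\text{and}\quad
K\,\mathbb E\int\bigl(\phi_d(x)-\phi_d(x+y)\bigr)^+dx\le\alpha.
\end{equation}
Let $e_0=\lceil c/\delta\rceil+3$.

Partition $Z$ into finitely many Borel cells so that $f$ and $g$ vary by at most $\delta$ on each product of two cells. A \textbf{class} consists of the agents on one side whose fit types lie in a given cell and whose qualities lie in a given interval $[j\delta,(j+1)\delta)$, $j\in\mathbb Z$. For a class $X$ and an integer $s$, the class $X+s$ has the same cell and has its interval shifted by $s\delta$. Families of classes are shifted in the same way. We write $\kappa(\cX)$ for the sum of $\kappa_d$ over the doctors in a family $\cX$, and similarly for $\kappa'$, $w$, $\iota$, and $\iota'$.

On each side, choose finitely many classes of positive probability whose total probability exceeds $1-\alpha$. Call these the \textbf{main} classes, and let $N$ be their total number. Choose $\theta>0$ so that $N^2\theta\le\alpha$ and each main class has probability greater than $\theta/\min\{1,r\}$. Take $M$ from Lemma~\ref{lem:rich}. None of these choices depends on the shocks, which we assume from now on to be $(\delta,M)$-steep.

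By the law of large numbers, the following hold with high probability.
\begin{enumerate}
\item[(L1)] Each main class has more than $\theta n$ members, and $O(\alpha n)$ agents are outside the main classes.
\item[(L2)] For each family $\cX$ of main doctor classes and each $0\le s\le6R+3$,
\[
\kappa(\cX)\le\kappa(\cX+s)+2\alpha n\quad\text{and}\quad w(\cX)\le w(\cX+s)+2\alpha n.
\]
\item[(L3)] For each family $\cY$ of main hospital classes and each $e_0\le e\le e_0+6R$,
\[
\iota'(\cY)\le\iota'(\cY+e)+(\Omega(c)+2\alpha)|H|.
\]
\end{enumerate}
For (L3), condition on a hospital's fit type and capacities. The probability that it is in $\cY$ exceeds the probability that it is in $\cY+e$ by at most $\int(\phi_h(x)-\phi_h(x+e\delta))^+dx$. So the expectation of $\iota'(\cY)-\iota'(\cY+e)$ is at most $\Omega(e\delta)|H|$, and \eqref{eq:delta} applies. The argument for (L2) is the same. The number of inequalities does not depend on $n$.

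The rest of the proof is deterministic. Fix a market that satisfies (L1)--(L3) and the conclusion of Lemma~\ref{lem:rich}, and fix any $\nu$ and $\nu'$. For a main class $X$, let $t(X)$ be the $\lceil\theta n\rceil$-th smallest threshold among its members at $\nu$. Define $t'(X)$ from $\nu'$ in the same way. These values may be $-\infty$. At least $\theta n$ members of $X$ have $t_i\le t(X)$, and fewer than $\theta n$ have $t_i<t(X)$.

The next lemma carries information from one pair of classes to a shifted pair.

\begin{lemma}\label{lem:shift}
Let $X$ be a doctor class, $Y$ a hospital class, and $u,v\in\mathbb R$. Suppose at least $\theta n$ pairs in $X\times Y$ have $u_d(h)\ge u$ and $u_h(d)\ge v$. If $s$ and $e$ are integers such that $X+s$ and $Y+e$ are main, then
\[
t(X+s)>u+(e-3)\delta\qquad\text{or}\qquad t(Y+e)>v+(s-3)\delta.
\]
The same holds with $t'$ in place of $t$.
\end{lemma}

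\begin{proof}
Let the intervals of $X$ and $Y$ start at $i\delta$ and $j\delta$. Let $f_0$ and $g_0$ be the infima of $f$ and $g$ on the product of their cells. The given pairs have
\[
\varepsilon_{dh}\ge a:=u-j\delta-f_0-2\delta,\qquad
\varepsilon_{hd}\ge b:=v-i\delta-g_0-2\delta.
\]
Suppose both inequalities in the lemma fail. Then a set $D_0$ of at least $\theta n$ doctors in $X+s$ has thresholds at most $u+(e-3)\delta$, and a set $H_0$ of at least $\theta n$ hospitals in $Y+e$ has thresholds at most $v+(s-3)\delta$. By Lemma~\ref{lem:rich}, more than $Kn$ pairs in $D_0\times H_0$ satisfy
\begin{align*}
u_d(h)&\ge(j+e)\delta+f_0+a-\delta=u+(e-3)\delta\ge t_d,\\
u_h(d)&\ge(i+s)\delta+g_0+b-\delta=v+(s-3)\delta\ge t_h.
\end{align*}
By \eqref{eq:threshold} they all belong to $\nu$, but $|\nu|\le Kn$. The argument for $\nu'$ is identical.
\end{proof}

We now define the counterparts of the sets $S$ and $T$ in Lemma~\ref{lem:compare}:
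\begin{align*}
\cS(s,e)&=\{\text{main doctor classes }X: X-s\text{ is main},\ t'(X)>t(X-s)-e\delta\},\\
\cT(s,e)&=\{\text{main hospital classes }Y: Y-e\text{ is main},\ t(Y)>t'(Y-e)-s\delta\}.
\end{align*}
Call an agent \textbf{typical at $\nu$} if the agent belongs to a main class $X$ and has threshold at least $t(X)$. All but $O(\alpha n)$ agents are typical. A doctor class and a hospital class are \textbf{linked at $\nu$} if $\nu$ has at least $\theta n$ interviews between their typical members. Since $N^2\theta\le\alpha$, all but $O(\alpha n)$ interviews are between linked classes. The same definitions and facts apply to $\nu'$.

\begin{lemma}\label{lem:count}
If $3\le s\le6R-3$ and $e_0\le e\le e_0+6R-6$, then
\[
\kappa'(\cS(s,e))\le\lambda\,\kappa(\cS(s+6,e+6))+\Omega(c)|H|+O(\alpha n).
\]
\end{lemma}

\begin{proof}
We first count the interviews of $\cS(s,e)$ at $\nu'$. Let $\cY$ be the family of hospital classes linked at $\nu'$ to some class in $\cS(s,e)$. Each $X\in\cS(s,e)$ has $t'(X)>-\infty$, so its members who are typical at $\nu'$ are full. Therefore
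\[
\kappa'(\cS(s,e))\le\iota'(\cY)+O(\alpha n).
\]
Let $Y\in\cY$ be linked to $X\in\cS(s,e)$, and suppose $Y+e+3$ is main. Among the interviews between their typical members, let $u$ be the least utility of a doctor and $v$ the least utility of a hospital. Then $u\ge t'(X)>t(X-s)-e\delta$ and $v\ge t'(Y)$. Lemma~\ref{lem:shift}, with shifts $-s$ and $e+3$, gives
\[
t(X-s)>u+e\delta\qquad\text{or}\qquad t(Y+e+3)>v-(s+3)\delta.
\]
The first is false, so $Y+e+3\in\cT(s+3,e+3)$. Thus every main class in $\cY+e+3$ belongs to $\cT(s+3,e+3)$. By (L3), (L1), and $\iota'\le\lambda\iota$,
\begin{equation}\label{eq:first}
\kappa'(\cS(s,e))\le\lambda\,\iota(\cT(s+3,e+3))+\Omega(c)|H|+O(\alpha n).
\end{equation}

Next we count the interviews of $\cT(s+3,e+3)$ at $\nu$. Let $\cX$ be the family of doctor classes linked at $\nu$ to one of its classes. Each $Y\in\cT(s+3,e+3)$ has $t(Y)>-\infty$, so as before
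\[
\iota(\cT(s+3,e+3))\le\kappa(\cX)+O(\alpha n).
\]
Let $X\in\cX$ be linked to $Y\in\cT(s+3,e+3)$, and suppose $X+s+6$ is main. Define $u$ and $v$ as above, now from $\nu$. Then $u\ge t(X)$ and $v\ge t(Y)>t'(Y-e-3)-(s+3)\delta$. Lemma~\ref{lem:shift}, with shifts $s+6$ and $-(e+3)$, gives
\[
t'(X+s+6)>u-(e+6)\delta\qquad\text{or}\qquad t'(Y-e-3)>v+(s+3)\delta.
\]
The second is false, so $X+s+6\in\cS(s+6,e+6)$. By (L2) and (L1),
\[
\iota(\cT(s+3,e+3))\le\kappa(\cS(s+6,e+6))+O(\alpha n).
\]
Substituting this in \eqref{eq:first} proves the lemma.
\end{proof}

Membership in $E_c$ depends on a doctor's \emph{best} interview at $\nu'$, whereas thresholds record the \emph{worst}. The last lemma connects the two.

\begin{lemma}\label{lem:escape}
If $3\le s\le6R+3$ and $e\ge e_0$, then $w(E_c)\le w(\cS(s,e))+O(\alpha n)$.
\end{lemma}

\begin{proof}
For each $d\in E_c$, select one pair $(d,h)\in\nu'$ with $u_d(h)>t_d-c$. Discard it if $d$ is not typical at $\nu$ or $h$ is not in a main class. Then discard all pairs between any two classes that have fewer than $2K\theta n$ remaining pairs between them. In total $O(\alpha n)$ pairs are discarded. Let $\cX$ be the family of doctor classes that retain a pair. Since $0\le w_d\le K$, (L2) gives
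\[
w(E_c)\le w(\cX)+O(\alpha n)\le w(\cX+s)+O(\alpha n).
\]
By (L1), it remains to show that $X+s\in\cS(s,e)$ whenever $X\in\cX$ and $X+s$ is main.

There is a main class $Y$ with at least $2K\theta n$ retained pairs in $X\times Y$. Among these pairs, let $u$ be the least utility of a doctor, so that $u>t(X)-c$. Let $v$ be a median of the hospitals' utilities. At least $K\theta n$ of the pairs have $u_h(d)\le v$. They involve at least $\theta n$ distinct hospitals, each with $t'_h\le v$. Hence $t'(Y)\le v$.

At least $\theta n$ of the pairs have $u_h(d)\ge v$. So Lemma~\ref{lem:shift}, with shifts $s$ and $0$, gives $t'(X+s)>u-3\delta$ or $t'(Y)>v+(s-3)\delta$. The second is false because $s\ge3$. Since $e\delta\ge c+3\delta$, we conclude that $t'(X+s)>t(X)-e\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\cS_j=\cS(3+6j,\,e_0+6j)$. For $j=0,\dots,R-1$, Lemmas~\ref{lem:escape} and~\ref{lem:count} give
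\begin{align*}
w(E_c)&\le\kappa'(\cS_j)-\lambda\kappa(\cS_j)+O(\alpha n)\\
&\le\lambda\kappa(\cS_{j+1})-\lambda\kappa(\cS_j)+\Omega(c)|H|+O(\alpha n).
\end{align*}
Average over $j$. The differences telescope and contribute at most $\lambda\kappa(D)/R\le K\alpha n$. So $w(E_c)\le\Omega(c)|H|+O(\alpha n)$. The implied constant depends only on $K$ and $r$, so $\alpha$ can be chosen at the outset to make the error at most $\zeta n$.
\end{proof}

\section{Capacity Profiles and Shocks That Ensure Harm}

We now show that the conditions on capacities and on tails cannot be weakened. In this section all $q_h=1$, and final matchings are stable given the interviews.

\subsection{Homogeneous Capacity Profiles}

A market with no fit component and no shocks is light-tailed, and its preferences are common. It shows both that the condition $k'/l'>k/l$ is necessary and that \eqref{eq:intro} is tight.

\begin{proposition}\label{prop:common}
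Suppose $f=g=0$, the shocks are zero, and qualities are uniform on $[0,1]$. Let $\rho=k/l$ and $\rho'=k'/l'$.
\begin{enumerate}
\item[(i)] If $\rho'\le\rho$, a non-vanishing fraction of the doctors are matched by $\mu$ and are at least as well off under $\mu'$.
\item[(ii)] If $\rho'>\rho\ge1$ and $0<c<(\rho'-\rho)\min\{1/r,1/\rho'\}$, the number of doctors who are matched both times and lose less than $c$ is $c|H|/(\rho'-\rho)+o(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Index each side from best to worst. As \citet{MM} observe, at $(l,k)$ the successive blocks of $l$ doctors interview with the successive blocks of $k$ hospitals, and the final matching pairs them in order within each block.

(i) Suppose $j-1$ is a multiple of $ll'$ and $(j-1)\rho<|H|$. Then $d_j$ is first in her block at both profiles. Her hospital's index changes from $(j-1)\rho+1$ to $(j-1)\rho'+1$, which is no larger.

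(ii) Up to a bounded number of exceptions, the doctors matched both times are the $d_j$ with $j\le\min\{n,|H|/\rho'\}$. Their hospitals have indices $\rho j+O(1)$ before and $\rho'j+O(1)$ after. The quality of $h_i$ is $1-i/|H|+o(1)$, uniformly in $i$. So $d_j$ loses $(\rho'-\rho)j/|H|+o(1)$, which gives the count.
\end{proof}

\subsection{Distributions of Shocks}

With heavier tails, a hospital's favorite doctors can stand so far above the rest that it keeps interviewing them after the change.

\begin{theorem}\label{thm:tails}
Let $|H|=|D|=n$ and $u_i(j)=\beta x_j+\varepsilon_{ij}$, where qualities are uniform on $[0,1]$ and all shocks are i.i.d.\ with distribution $F$. The following are equivalent.
\begin{enumerate}
\item[(i)] $F$ is light-tailed.
\item[(ii)] For all $\beta>0$, $l$, and $k<k'$, the change from $(l,k)$ to $(l,k')$ makes all but $o(n)$ previously matched doctors strictly worse off.
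\end{enumerate}
This holds for any selection of interview matchings.
\end{theorem}

\begin{proof}
That (i) implies (ii) follows from Corollary~\ref{cor:strict} after dividing utilities by $\beta$.

Suppose $F$ is not $(\delta,M)$-steep, which forces $M>1$. Then there are values of $a$ for which $\pi=\Pr(\varepsilon\ge a)$ is positive and arbitrarily small, and $\Pr(\varepsilon\ge a-\delta)<M\pi$. For $C\ge3$, let $L=M(C+1)$. Choose first $C$ and then $k$ so large that
\[
\xi:=\frac1{36L^2}-12e^{-C}-9L\sqrt{2/k}>0.
\]
Take $\beta=\delta$, $l=1$, and $k'=k+1$. Consider the market of size $n=\lceil C/\pi\rceil$, which can be made arbitrarily large.

Call $h$ \emph{regular} if $\varepsilon_{hd}\ge a$ for some $d$. This fails with probability $(1-\pi)^n\le e^{-C}$. Since $\beta=\delta$, the favorite doctor $d$ of a regular hospital has $\varepsilon_{hd}\ge a-\delta$. Let $N_d$ count the hospitals with $\varepsilon_{hd}\ge a-\delta$. It is binomial with mean at most $L$, so $\mathbb EN_d^2\le2L^2$. By Markov's inequality, with probability at least $1/2$, at most $4e^{-C}n\le n/2$ hospitals are irregular and $\sum_dN_d^2\le9L^2n$. Assume that this occurs.

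By the Cauchy--Schwarz inequality, at most $3L\sqrt{n|D_0|}$ regular hospitals have their favorites in any given set $D_0\subseteq D$. In particular, at least $n/(36L^2)$ doctors are the favorite of some hospital.

Each interview matching has at most $n$ pairs, so at most $2n/k$ doctors are full at $\nu$ or at $\nu'$. By stability, a hospital interviews its favorite unless she is full. So all but $(4e^{-C}+3L\sqrt{2/k})n$ hospitals interview their favorites both times. For each exceptional hospital, discard its favorite and the doctors it interviews at $\nu$ and $\nu'$. At least $\xi n$ favorites remain, and each has the same nonempty set of interviews at $\nu$ and $\nu'$. As $l=1$, each is matched to the best of these both times. Hence (ii) fails.
\end{proof}

\section{Conclusion}

In large markets with a common component of preferences on each side and light-tailed shocks, interview hoarding harms nearly every doctor who would otherwise have matched. What matters is the ratio of doctors' to hospitals' capacities. If that ratio rises, additional interviews by hospitals do not prevent the harm, and no redesign of the final match can undo it. If it falls, Corollary~\ref{cor:strict} applies in reverse, and almost every doctor who is matched afterwards is strictly better off.

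Doctors who were unmatched can still gain. Theorem~\ref{thm:finite} gives the exact worst-case share of such doctors when hospitals do not expand, but we have not determined their share in random markets. We also leave open how much of the loss remains when hospitals choose their invitations strategically.

\end{document}
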